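\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short proof for contractive projections]{A short proof of
Randrianantoanina's theorem on contractive projections in sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a 1-complemented subspace of codimension $n$ in a
strictly monotone one-$p$-convex ($p>2$) or one-$q$-concave ($q<2$) sequence
space omits at most $2n$ basic vectors. The same argument shows that all
1-complemented subspaces of these spaces are spanned by disjoint vectors, and
it determines their surjective isometries.
\end{abstract}

\maketitle

\section{Introduction}

This note has two parts, one on projections and one on isometries. All spaces
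are real.

We begin with the main theorem of Randrianantoanina \cite[Theorem 1]{R}, which
bounds the number of basic vectors lying outside a 1-complemented subspace $F$
of codimension $n$ (Theorem~\ref{main} below). One chain of inequalities shows
that if $e_i\notin F$, then an equation $x_i=cx_j$ with $j\neq i$ holds on
$F$. At most $n$ such equations are independent, so together they involve at
most $2n$ coordinates. This settles the one-$q$-concave case, and duality
gives the one-$p$-convex case.

The only earlier proof that we know in this generality is the original one. It
writes the projection as $Id-\sum f_j\otimes v^j$ and normalizes the $f_j$ on
$n$ coordinates. It then chooses a vector in general position, produces a
second vector by a dimension count, and applies to this pair an estimate which
uses both $p$-convexity and the fact that it implies $2$-convexity. We keep two
ideas from \cite{R}: duality, and the comparison of two powers of $t$ along
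$x\pm ty$. By making the comparison on the concave side, for one matrix entry
at a time, we dispense with the representation and its normalization, the
construction of the two vectors, and the passage to the exponent $2$.

Two-term equations are known to describe 1-complemented subspaces of finite
codimension in $\ell_p$ \cite{BP} and, under further assumptions, in Orlicz
and Musielak--Orlicz spaces \cite{R98,JKL}. The inclusion of supports in our
Lemma~\ref{key} is a form of the ``semi containment preserving'' property
introduced in \cite{Rdis}. It was proved by means of second derivatives for
certain Orlicz spaces in \cite{R04}, and for vector supports in $\ell_p(X)$ in
\cite[Lemma 4.5]{LRG}; see also \cite{LG}. These papers obtain disjoint
spanning vectors under differentiability assumptions, and the survey
\cite[Section 7]{R01} points out that the theorem of \cite{R} does not supply
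such vectors. Our argument supplies them in every codimension, with no
differentiability assumption (Corollary~\ref{block}).

In Section~\ref{iso} we deduce from the same lemma the description of
surjective isometries given in \cite[Section 4]{R}, without its assumptions of
strict monotonicity, smoothness and dimension at least $3$
(Theorem~\ref{isom}). For strictly monotone one-$p$-convex lattices, Raynaud
\cite[Corollary 5.3]{Ray} has shown that even non-surjective isometries
preserve disjointness.

\section{1-complemented subspaces of sequence spaces}

By a {\bf sequence space} we mean a Banach space $X$ of real sequences
$(x_i)_{i=1}^d$, $d\le\infty$, which contains the unit vectors $e_i$, with
$\|e_i\|=1$, and in which $|y|\le|x|$, $x\in X$ imply $y\in X$ and
$\|y\|\le\|x\|$. We write $e_i^*$ for the coordinate functionals. A space with
a 1-unconditional basis, which we always normalize, is a sequence space. So is
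its dual, whose unit vectors are the $e_i^*$.

The space $X$ is {\bf strictly monotone} if $|y|\le|x|$ and $|y|\ne|x|$ imply
$\|y\|<\|x\|$. It is {\bf one-$q$-concave} if
\[
 \sum_k\|y^k\|^q\le\Big\|\Big(\sum_k|y^k|^q\Big)^{1/q}\Big\|^q
\]
for all finite families $(y^k)$ in $X$, and {\bf one-$p$-convex} if the
reverse inequality holds with $p$ in place of $q$. Splitting off one
coordinate of a vector $y$ in a one-$q$-concave space gives
\begin{equation}\label{split}
 \|y-y_je_j\|^q+|y_j|^q\le\|y\|^q .
\end{equation}
The only result we quote is a standard one, also used in \cite{R}: if $X$ is
one-$p$-convex, then $X^*$ is one-$q$-concave, where $1/p+1/q=1$
\cite[Proposition 1.d.4]{LT}.

\begin{theorem}\label{main}
Let $X$ have a 1-unconditional basis $\{e_i\}_{i=1}^d$, $d\le\infty$, and be
either

$(a)$ strictly monotone and one-$p$-convex for some $2<p<\infty$, or

$(b)$ one-$q$-concave for some $1\le q<2$.

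\noindent If $P$ is a contractive projection of $X$ onto a subspace $F$ of
codimension $n$, then $e_i\notin F$ for at most $2n$ indices $i$.
\end{theorem}

\begin{remark}
The statement in \cite{R} also assumes $d\ge3$ and, in $(b)$, that $q>1$ and
$X$ is smooth at each $e_i$. The bound $2n$ is attained in $\ell_p$ by
averaging over $n$ disjoint pairs of coordinates. Strict monotonicity is
needed in $(a)$, as the projection
$x\mapsto(x_1,x_2,\frac12(x_1+x_2))$ on $\ell_\infty^3$ shows.
\end{remark}

We state the one estimate that we need for general contractions, so that it
will also serve for isometries.

\begin{lemma}\label{key}
Let $T:X\to Y$ be a linear contraction between one-$q$-concave sequence
spaces, $1\le q<2$. If $\|Tx\|=\|x\|$ and $x_i\neq0$, then
$\supp Te_i\subset\supp Tx$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{key}]
Scale $x$ so that $x_i=1$. Put $u=Tx$ and $z=Te_i$, and suppose that $u_j=0$.
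For $0<t<1$ let $\varphi(t)=(1+t)^q+(1-t)^q\ge2$. Then
\begin{align*}
 2\|u\|^q+2t^q|z_j|^q
   &\le\|u+tz\|^q+\|u-tz\|^q\\
   &\le\|x+te_i\|^q+\|x-te_i\|^q\ \le\ \varphi(t)\|x\|^q .
\end{align*}
For the first inequality, split off the $j$th coordinates $\pm tz_j$ of
$u\pm tz$ by \eqref{split}; the two remaining vectors have midpoint $u$, and
$\|\cdot\|^q$ is convex. The second holds because $\|T\|\le1$. The third is
one-$q$-concavity, since $|x+te_i|^q+|x-te_i|^q\le\varphi(t)|x|^q$ in every
coordinate.

As $\|u\|=\|x\|$ and $\varphi(t)=2+O(t^2)$, we obtain $|z_j|^q=O(t^{2-q})$ as
$t\to0$. Hence $z_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$(b)$ Here $X$ may be any one-$q$-concave sequence space. We have two
implications:
\begin{align}
 Pe_i=0\ &\Longrightarrow\ e_i^*=0\text{ on }F,\label{zero}\\
 (Pe_i)_j\ne0\ &\Longrightarrow\ e_i^*=c\,e_j^*\text{ on }F
      \text{ for some scalar }c.\label{pair}
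\end{align}
Indeed, let $x\in F$. If $Pe_i=0$, then
$\|x\|=\|P(x-x_ie_i)\|\le\|x-x_ie_i\|$, so $x_i=0$ by \eqref{split}. If
$(Pe_i)_j\neq0$, then $x_j=0$ forces $x_i=0$ by Lemma~\ref{key}, which gives
\eqref{pair}.

If $e_i\notin F$, then $Pe_i$ is not a nonzero multiple of $e_i$. So either
\eqref{zero} applies, or \eqref{pair} applies with some $j\ne i$. In both
cases $F^\perp$ contains a functional $g_i$ which involves the coordinate $i$
and at most one other. Since $\dim F^\perp=n$, some $n$ or fewer of the $g_i$
span all of them. These involve at most $2n$ coordinates, and every $i$ with
$e_i\notin F$ is among those coordinates.

$(a)$ The adjoint $P^*$ is a contractive projection on the one-$q$-concave
space $X^*$, where $q=p/(p-1)<2$, and its range has codimension $n$. By $(b)$,
$P^*e_i^*=e_i^*$ for all but at most $2n$ indices $i$. For each such $i$ we
have $(Pe_i)_i=1$ and $\|Pe_i\|\le1$, so $Pe_i=e_i$ by strict monotonicity.
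\end{proof}

Finite codimension played no part in \eqref{zero} and \eqref{pair}, and they
yield more than the theorem states.

\begin{corollary}\label{block}
Let $X$ be as in Theorem~\ref{main}. Then the range $F$ of any contractive
projection $P$ on $X$ is the closed span of a family of disjointly supported
vectors.
\end{corollary}

\begin{proof}
$(b)$ Let $S=\{i:e_i^*|_F\neq0\}$. Divide $S$ into classes, putting $i$ and
$j$ together when $e_i^*|_F$ and $e_j^*|_F$ are proportional. The vectors of
$F$ supported in a given class form a space of dimension at most one. By
\eqref{pair}, if $i\in S$ then $Pe_i$ is supported in the class of $i$. It
remains to note that $x=\sum_{i\in S}x_iPe_i$ for $x\in F$.

$(a)$ Form $S$ and its classes for $P^*$ instead of $P$. As above, for
$i\in S$ the row $P^*e_i^*$ of the matrix of $P$ is supported in the class of
$i$, and the rows from one class span a space of dimension at most one. If
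$i\notin S$, then $Pe_i=0$. The proof of \eqref{zero} works with strict
monotonicity in place of \eqref{split}, so the $i$th row vanishes as well.
Thus the matrix of $P$ is block diagonal, with blocks of rank at most one, and
$F$ is the closed span of its columns.
\end{proof}

\section{Surjective isometries of sequence spaces}\label{iso}

\begin{theorem}\label{isom}
Let $X$ and $Y$ have normalized 1-unconditional bases $\{e_i\}_{i=1}^d$ and
$\{f_i\}_{i=1}^d$, $d\le\infty$, and let both be

$(a)$ one-$p$-convex for some $2<p<\infty$, or both be

$(b)$ one-$q$-concave for some $1\le q<2$.

\noindent Then for every surjective linear isometry $U:X\to Y$ there is a
permutation $\sigma$ such that $Ue_i=\pm f_{\sigma(i)}$ for all $i$.
\end{theorem}

\begin{proof}
$(b)$ Again $X$ and $Y$ may be any one-$q$-concave sequence spaces. Given $j$,
put $x=U^{-1}f_j$ and choose $i$ with $x_i\ne0$. Lemma~\ref{key} gives
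$\supp Ue_i\subset\{j\}$, so $Ue_i=\pm f_j$. The same argument applied to
$U^{-1}$ shows that every $i$ occurs in this way.

$(a)$ Apply $(b)$ to $U^*$, whose matrix is the transpose of that of $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} M. Baronti and P. L. Papini, \emph{Norm-one projections onto
subspaces of $\ell_p$}, Ann. Mat. Pura Appl. (4) \textbf{152} (1988), 53--61.

\bibitem{JKL} J. E. Jamison, A. Kami\'nska and G. Lewicki,
\emph{One-complemented subspaces of Musielak--Orlicz sequence spaces},
J. Approx. Theory \textbf{130} (2004), 1--37.

\bibitem{LG} B. Lemmens and O. van Gaans, \emph{On one-complemented subspaces
of Minkowski spaces with smooth Riesz norms}, Rocky Mountain J. Math.
\textbf{36} (2006), no.~6.

\bibitem{LRG} B. Lemmens, B. Randrianantoanina and O. van Gaans, \emph{Second
derivatives of norms and contractive complementation in vector-valued spaces},
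arXiv:math/0511044.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces
II: Function Spaces}, Springer, 1979.

\bibitem{R} B. Randrianantoanina, \emph{Contractive projections and isometries
in sequence spaces}, arXiv:math/9403207.

\bibitem{R98} B. Randrianantoanina, \emph{One-complemented subspaces of real
sequence spaces}, Results Math. \textbf{33} (1998), 139--154.

\bibitem{R01} B. Randrianantoanina, \emph{Norm-one projections in Banach
spaces}, Taiwanese J. Math. \textbf{5} (2001), 35--95.

\bibitem{Rdis} B. Randrianantoanina, \emph{A disjointness type property of
conditional expectation operators}, arXiv:math/0112181.

\bibitem{R04} B. Randrianantoanina, \emph{Contractive projections in Orlicz
sequence spaces}, Abstr. Appl. Anal. \textbf{2004}, no.~2, 133--145.

\bibitem{Ray} Y. Raynaud, \emph{New axiomatizable classes of Banach spaces via
disjointness-preserving isometries}, arXiv:1603.07510.

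\end{thebibliography}

\end{document}
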